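\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\MO}{\mathcal M_{\mathcal R^{\Omega}}}
\newcommand{\Bo}{\mathfrak B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Bilinear Kakeya maximal functions]{Bilinear Kakeya maximal functions for Cantor and lacunary sets of directions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B25; Secondary 11B30, 28A80}

\begin{abstract}
We study the bilinear maximal function formed with all rectangles whose directions lie in a set $\Omega$. For every $\Omega$ it maps $L^{p_1}\times L^{p_2}$ into $L^{p_3}$ when $p_3>1$. We prove bounds with $p_3\leq1$ for infinite sets $\Omega$ separated from the diagonal. If $\Omega$ is lacunary of finite order, the operator is bounded in the full range $p_1,p_2>1$. This is a bilinear Nagel--Stein--Wainger theorem. If $\Omega$ is only porous, the operator is still bounded for $p_3=1$ and for some $p_3<1$. This covers the Cantor set of directions, for which the linear operator is unbounded on every $L^p$, $p<\infty$. We also find the sharp power of $N$ in the bound for $N$ arbitrary directions.
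\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $\Omega$ be a set of unit vectors in $\R^2$, and let $\mathcal R^\Omega$ be the family of open rectangles whose longer side is parallel to a vector in $\Omega$. The directional bilinear Kakeya maximal function is
\[\MO(f,g)(x)=\sup_{R\in\mathcal R^\Omega:\,(x,x)\in R}\frac1{|R|}\int_R|f(y)||g(z)|\,dy\,dz,\qquad x\in\R.\]
We ask for which sets $\Omega$ one has
\begin{equation}\label{Lp}
\|\MO(f,g)\|_{p_3}\lesssim\|f\|_{p_1}\|g\|_{p_2}.
\end{equation}
Throughout, $1<p_1,p_2\leq\infty$ and $\frac1{p_3}=\frac1{p_1}+\frac1{p_2}$.

The linear question is well understood. After work of C\'ordoba and Fefferman \cite{CF}, Nagel, Stein and Wainger \cite{NSW} proved that the maximal operator of $\mathcal R^\Omega$ is bounded on $L^p(\R^2)$, $p>1$, when $\Omega$ is a lacunary sequence. Sj\"ogren and Sj\"olin \cite{SS} extended this to lacunary sets of finite order. For the Cantor set of directions, Bateman and Katz \cite{BK} showed that the operator is unbounded for every $p<\infty$. In fact lacunarity of finite order is necessary; see Bateman \cite{Bat} and Kroc, Lee and Pramanik \cite{KLP}. The case of $N$ arbitrary directions is due to Katz \cite{Katz}.

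Bilinear Kakeya maximal functions were introduced by Bhojak, Choudhary and Shrivastava \cite{BCS}, who used them to control bilinear Bochner--Riesz means of convex domains. For $p_3>1$ the estimate \eqref{Lp} holds for every $\Omega$. For rectangles of eccentricity $N$ in all directions, they showed that the norm grows like $\log N$ when $p_3=1$ and like $N^{1/p_3-1}$ when $p_3<1$. In their last section they define $\MO$ and raise the question of its boundedness.

For $p_3\leq1$ this question is hard even for one direction. Lacey \cite{Lac} proved \eqref{Lp} for a single direction other than the diagonal and $p_3>\frac23$. Very recently Alves and Grafakos \cite{AG1} reached the full range $p_3>\frac12$ for the direction of slope $-1$. We know of no earlier bound with $p_3\leq1$ for an infinite set of directions. The planar theorems do not give one, since $\MO(f,g)$ is the restriction of a planar maximal function to a line. In this paper we do the following.
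\begin{itemize}
\item We prove \eqref{Lp} for some $p_3<1$ when $\Omega$ is porous and separated from the diagonal. So the Kakeya sets that rule out linear estimates do not rule out bilinear ones. For Ahlfors regular sets the dividing line is dimension one.
\item We prove \eqref{Lp} in the full range $p_3>\frac12$ when $\Omega$ is lacunary of finite order and separated from the diagonal. The same argument gives the sharp power of $N$ for $N$ arbitrary directions.
\end{itemize}

\section{Main results}
We describe $\Omega$ by two sets of slopes in $[-1,1]$,
\[\Theta_1=\Big\{\frac{\omega_2}{\omega_1}:\omega\in\Omega,\ |\omega_2|\leq|\omega_1|\Big\},\qquad
\Theta_2=\Big\{\frac{\omega_1}{\omega_2}:\omega\in\Omega,\ |\omega_1|\leq|\omega_2|\Big\}.\]
We say that $\Omega$ is \emph{separated from the diagonal} if $\Theta_1\cup\Theta_2\subset[-1,1-a]$ for some $a\in(0,1)$. We call $\Omega$ porous, or lacunary of finite order, if both $\Theta_1$ and $\Theta_2$ have the corresponding property below.

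\subsection{Porous sets of directions}
A set $\Theta\subset\R$ is \emph{porous} if there is $c>0$ such that every interval $J$ contains an interval of length $c|J|$ that misses $\Theta$. By iteration, this is equivalent to the existence of $0<d<1$ and $C_0\geq1$ such that
\begin{equation}\label{porous}
\Theta\cap J\text{ meets at most }C_0(|J|/r)^d\text{ of the intervals }[jr,(j+1)r),\ j\in\Z,
\end{equation}
for every interval $J$ and every $0<r\leq|J|$. Ahlfors regular sets of dimension less than one, such as the middle-third Cantor set, are porous.

\begin{theorem}\label{thm:porous}
Let $\Omega$ be porous and separated from the diagonal. There is $0<\theta<1$, depending only on $C_0$ and $d$, such that \eqref{Lp} holds whenever
\[\frac1{p_1}+\frac\theta{p_2}<1\qquad\text{and}\qquad\frac\theta{p_1}+\frac1{p_2}<1.\]
The constant depends only on $C_0,d,a,p_1,p_2$. In particular we have the following.
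\begin{enumerate}
\item {\bf Banach case:} $\MO$ maps $L^p(\R)\times L^{p'}(\R)$ into $L^1(\R)$ for $1<p<\infty$.
\item {\bf Non-Banach case:} $\MO$ maps $L^p(\R)\times L^p(\R)$ into $L^{p/2}(\R)$ for $1+\theta<p<2$.
\end{enumerate}
\end{theorem}

Restrictions of this form are necessary, with the dimension of $\Omega$ in place of $\theta$; see Proposition~\ref{examples}. This leads to two characterizations.

\begin{coro}\label{cor}\leavevmode
\begin{enumerate}
\item Let $\Omega$ be Ahlfors regular of dimension $d\in(0,1]$ and separated from the diagonal. Then \eqref{Lp} holds for some exponents with $p_3<1$ if and only if $d<1$.
\item A set $\Theta\subset\R$ is porous if and only if, for some exponents with $p_3<1$, the estimate \eqref{Lp} holds uniformly for the sets of slopes $\phi(\Theta)\cap[-1,-\frac12]$, where $\phi$ runs over the affine bijections of $\R$.
\end{enumerate}
\end{coro}

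\subsection{Lacunary and finite sets of directions}
Fix an integer $K_0\geq1$. A subset of $\R$ is \emph{lacunary of order $0$} if it has at most $K_0$ points. It is \emph{lacunary of order $D$} if it is a union of at most $K_0$ sets $\Theta'$, for each of which there is a number $\alpha_0$ such that all the sets
\begin{equation}\label{annuli}
\Theta'_j=\{\alpha\in\Theta':2^{-j-1}<|\alpha-\alpha_0|\leq2^{-j}\},\qquad j\in\Z,
\end{equation}
are lacunary of order $D-1$. A set is \emph{lacunary of finite order} if this holds for some $D$ and $K_0$. This class contains the sets of \cite{NSW,SS} and is preserved by bi-Lipschitz maps. By induction, the count in \eqref{porous} is $O(\log^D(2|J|/r))$ for such a set, so it is porous.

\begin{theorem}\label{thm:lac}
Let $\Omega$ be lacunary of finite order.
\begin{enumerate}
\item If $\Omega$ is separated from the diagonal, then \eqref{Lp} holds for all $1<p_1,p_2\leq\infty$. The constant depends only on $D,K_0,a,p_1,p_2$.
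\item Otherwise \eqref{Lp} holds if and only if $p_3>1$.
\end{enumerate}
\end{theorem}

The directions may accumulate at the coordinate axes, as the slopes $2^{-k}$ do. By the usual density argument, in the ranges of Theorems~\ref{thm:porous} and~\ref{thm:lac} the averages of $f\otimes g$ over rectangles of $\mathcal R^\Omega$ shrinking to $(x,x)$ converge to $f(x)g(x)$ for almost every $x$.

\begin{theorem}\label{thm:N}
Let $\Omega$ consist of $N$ directions, separated from the diagonal with constant $a$. If $p_3\leq1$ and $\tau>0$, then
\[\|\MO\|_{L^{p_1}\times L^{p_2}\to L^{p_3}}\leq C(a,p_1,p_2,\tau)\,N^{\frac1{p_3}-1+\tau}.\]
The exponent $\frac1{p_3}-1$ cannot be lowered.
\end{theorem}

The main new estimate is Lemma~\ref{key}. If $f$ and $g$ have $N$ frequencies each, a slope $\alpha$ matters only when $\xi+\alpha\eta$ is small for many pairs $(\xi,\eta)$ of their frequencies. On a logarithmic scale such slopes are popular differences. An additive energy bound shows that a porous set contains only $N^{1-c}$ of them, which is few enough for a union bound. Since the gain is a small power, it has to be combined with a decomposition over all spatial scales that loses an even smaller power. This is Lemma~\ref{decomp}.

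The proof of Theorem~\ref{thm:lac} has the same outline as the proof for one direction by Alves and Grafakos \cite{AG1}; see also \cite{AG2}. One selects a family of intervals of controlled total length, applies the sifting argument of Kelley and Meka \cite{KM} with almost periodicity, and decomposes one input into structured pieces at successive densities. Two steps are new. Lemma~\ref{select} selects the slopes along with the intervals, and Lemma~\ref{transfer} transfers the planar maximal theorem to the diagonal when one input is structured.

\section{Basic framework for Theorems \ref{thm:porous}, \ref{thm:lac} and \ref{thm:N}}\label{sec:frame}
We write $e(u)=e^{2\pi iu}$, and $M$ is the uncentered Hardy--Littlewood maximal operator. Implicit constants may depend on $a$, on the porosity or lacunarity constants, and on the exponents, including the small parameters $\kappa$ and $\tau$ below.

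\subsection{Reduction to segments}
A rectangle of slope $\alpha\in[-1,1]$ that contains $(x,x)$ lies in a parallelogram $\{(x+s,x+\alpha s+u):|s|\leq t,\ |u|\leq w\}$ of comparable area. The average of $|f\otimes g|$ over it is therefore at most
\[\frac Ct\int_{-t}^t|f(x+s)|\,Mg(x+\alpha s)\,ds.\]
The operator $M$ is bounded on $L^{p_2}$, the slope $0$ gives $Mf\cdot Mg$, and $\Theta_2$ is treated by exchanging $f$ and $g$. So it suffices to bound
\[\M_\Theta(f,g)=\sup_{\alpha\in\Theta,\ t\in2^{\Z}}|\A_{t,\alpha}(f,g)|\]
for $\Theta\subset[-1,1-a]\setminus\{0\}$, where
\[\A_{t,\alpha}(f,g)(x)=\int f(x+ts)g(x+\alpha ts)\psi(s)\,ds.\]
Here $\psi$ is smooth and even, and $\chi_{[-1,1]}\leq\psi\leq\chi_{[-2,2]}$. For $f,g\geq0$ the averages are lower semicontinuous in $\alpha\neq0$. By monotone convergence we may assume that $\alpha$ and $t$ take finitely many values and that $f,g$ are bounded with bounded support. No constant will depend on these truncations.

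\subsection{Reduction to a level set estimate}\label{sec:level}
We have the trivial bound
\begin{equation}\label{trivial}
\M_\Theta(f,g)\lesssim\min\{\|g\|_\infty Mf,\ \|f\|_\infty Mg\}.
\end{equation}
It settles the cases $p_1=\infty$ and $p_2=\infty$. It also gives restricted weak type at the points $(\frac1{p_1},\frac1{p_2})=(0,0)$, $(1,0)$ and $(0,1)$.

Let $A,B$ be bounded measurable sets of positive measure, and put $\varepsilon=|A||B|$. Our task will be to prove, for suitable $\frac12<b<1$ and $H\geq1$, that
\begin{equation}\label{level}
|\{\M_\Theta(\chi_A,\chi_B)>CH\varepsilon^b\}|\leq C.
\end{equation}
By \eqref{trivial} we may assume that $\varepsilon$ is small. We may also assume that $|A|,|B|\leq1$, since $|A|>1$ implies $|B|\leq\varepsilon^b$. Applied to all dilates of $A$ and $B$, the estimate \eqref{level} gives
\[\lambda\,|\{\M_\Theta(\chi_A,\chi_B)>\lambda\}|^{2b}\lesssim H|A|^b|B|^b,\qquad\lambda>0.\]
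This is restricted weak type at $(b,b)$. Taking geometric means, we get restricted weak type on the quadrilateral with vertices $(0,0),(1,0),(b,b),(0,1)$, with constant $O(H^{(1/p_3-1)_+/(2b-1)})$.

By the multilinear Marcinkiewicz theorem \cite{GLLZ}, restricted weak type at the vertices of a nondegenerate triangle implies strong type in its interior. Using small triangles, we conclude that in the interior of the quadrilateral
\begin{equation}\label{interp}
\|\M_\Theta\|_{L^{p_1}\times L^{p_2}\to L^{p_3}}\lesssim H^{\frac{(1/p_3-1)_+}{2b-1}+\tau}\qquad\text{for every }\tau>0.
\end{equation}
The three trivial points alone give \eqref{Lp} for $p_3>1$ and any $\Omega$.

\subsection{Dyadic intervals}
Fix three shifted dyadic grids such that every interval lies in a grid interval at most six times as long. For a grid interval $I$, let $I^\circ$ be the set of its points at distance at least $|I|/48$ from its endpoints. We say that $I$ is \emph{adapted} to $(x,t)$ if $[x-2t,x+2t]\subset I^\circ$ and $|I|\leq48t$. By covering $[x-4t,x+4t]$ we find one interval that is adapted to $(x',t)$ for all $x'$ with $|x'-x|\leq t$. Only a finite range of lengths will be needed, and $\mathcal D$ denotes the set of grid intervals with these lengths.

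Put $\|h\|_I=(|I|^{-1}\int_I|h|^2)^{1/2}$. If $I$ is adapted to $(x,t)$ and $J$ is adapted to $(x,|\alpha|t)$, then
\begin{equation}\label{CS}
|\A_{t,\alpha}(h,h')(x)|\lesssim\|h\|_{I^\circ}\|h'\|_{J^\circ}.
\end{equation}
A \emph{polynomial} is a finite sum $q(y)=\sum\mathfrak a_\xi e(\xi y)$ with real frequencies, and $\|q\|_{\ell^p}$ is the $\ell^p$ norm of its coefficients. If the frequencies are separated by $\gtrsim|I|^{-1}$, then $\|q\|_I\lesssim\|q\|_{\ell^2}$ by the large sieve inequality. Fourier coefficients on $I$ are taken with respect to the functions $e(jy/|I|)$ and normalized measure.

\section{Auxiliary results for Theorem \ref{thm:porous}}
The first lemma bounds the additive energy $\mathcal E(P)=\int_0^1|\sum_{p\in P}e(pu)|^4du$. Related bounds appear in \cite{DZ,Shm} for regular and porous sets, and in \cite{KT} for subsets of discrete cubes. We need a gain in terms of the cardinality alone, however large the diameter is.

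\begin{lemma}\label{energy}
Let $P\subset\Z$ be finite and satisfy \eqref{porous} for $r=1,2,4,\dots$. Then $\mathcal E(P)\lesssim(\#P)^{3-c_0}$, where $c_0\in(0,1)$ depends only on $C_0$ and $d$.
\end{lemma}
\begin{proof}
Choose $c\in(0,1)$ with $d(1+c)<1$. For a large integer $k$ put
\[\vartheta=\frac{1+c}k,\qquad H=16\big(C_0(2k)^d\big)^{1+c},\qquad H_1=4kH.\]
We claim that all nonempty sets $P_1,\dots,P_k\subset P$ satisfy
\begin{equation}\label{sumset}
\#(P_1+\dots+P_k)\geq\Pi/H,\qquad\text{where }\Pi=\prod_i(\#P_i)^\vartheta.
\end{equation}
We use induction on $\prod_i\#P_i$, and we may assume that $\Pi>H$.

Let $n_i(r)$ be the largest number of points of $P_i$ in a cell $[jr,(j+1)r)$, and let $\Pi(r)=\prod_in_i(r)^\vartheta$. Then $\Pi(1)=1$, $\Pi(2r)\leq4\Pi(r)$, and $\Pi(r)\geq\Pi/4$ for large $r$. So we can fix a dyadic $r\geq1$ with
\[\Pi/(4H)\leq\Pi(r)\leq\Pi/H.\]
Write $n_i=n_i(r)$ and $w_i(Q)=\#(P_i\cap Q)/n_i$, and let $Q_i$ be a cell with $w_i(Q_i)=1$. Give a tuple of cells $(Q_1',\dots,Q_k')$ the weight $w=\prod_iw_i(Q_i')^\vartheta$. By induction, the sum of the sets $P_i\cap Q_i'$ has at least $w\,\Pi(r)/H$ elements. Call two tuples separated if the sums of their left endpoints differ by at least $kr$. Separated tuples give disjoint sumsets. It therefore suffices to find pairwise separated tuples of total weight at least $4H$.

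First replace only $Q_i$, by the cells whose index lies in one residue class modulo $k$. This succeeds unless
\[\sum_Qw_i(Q)^\vartheta\leq H_1\qquad\text{for every }i,\]
which we now assume. Then $\#P_i\leq H_1n_i$. Since $\vartheta\leq\frac12$, the cells with $w_i(Q)<H_1^{-4}$ contain at most $n_i/H_1\leq\#P_i/4$ points of $P_i$.

Let $n_i'$ be the number of points of $P_i$ in the $2k-1$ cells centered at $Q_i$. By \eqref{porous} we have $n_i\leq n_i'\leq C_0(2k)^dn_i$, so $\prod_i(n_i')^\vartheta\leq\Pi/16$. Let $m$ be the number of indices with $n_i'\leq\#P_i/2$. Then
\[16\leq\prod_i(\#P_i/n_i')^\vartheta\leq4H_1^{\vartheta m},\qquad\text{so}\qquad m\geq\frac{\log4}{\vartheta\log H_1}.\]
For each of these indices there is a cell $Q_i'$, at least $k$ steps from $Q_i$, with $w_i(Q_i')\geq H_1^{-4}$. For at least half of them $Q_i'$ lies on the same side of $Q_i$. Take $m'=\lfloor\log2/(4\vartheta\log H_1)\rfloor$ of these indices and replace $Q_i$ by $Q_i'$, one index after another. This gives $m'+1$ pairwise separated tuples, each of weight at least $\frac12$. Now $m'+1\gtrsim k/\log k$ and $H\approx k^{d(1+c)}$. The total weight thus exceeds $4H$ for large $k$, and \eqref{sumset} follows.

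Write $\mathcal E(P)=(\#P)^3/K$. The Balog--Szemer\'edi--Gowers theorem and Pl\"unnecke's inequality \cite{TV} give a set $P'\subset P$ with $\#P'\gtrsim K^{-C}\#P$ whose $k$-fold sumset has $O(K^{Ck}\#P')$ elements. By \eqref{sumset} this sumset has $\gtrsim(\#P')^{1+c}$ elements. Hence $K\gtrsim(\#P)^{c_0}$.
\end{proof}

The next lemma approximates a function by polynomials on all intervals at once. Such approximations go back to Bourgain \cite{Bou}, and a greedy version that adds one frequency at a time is used in \cite{AG1}. Here we add $n$ frequencies at a time. As a result, the number of different polynomials above a point is only a small power of $n$.

\begin{lemma}\label{decomp}
Let $0<\kappa<\frac1{10}$ and $\|f\|_2=1$. For $n=2,4,8,\dots$ there are sets $E_n$ with $|E_n|\lesssim n^{-\kappa}$ and polynomials $u_{I,n}$, $I\in\mathcal D$, with the following properties.
\begin{enumerate}
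\item $u_{I,n}\to f$ in $L^2(I)$ as $n\to\infty$, and the Fourier coefficients of $f-u_{I,n}$ on $I$ have modulus at most $n^{-\kappa}$. If $Mf\leq1/n$ at some point of $I$, then $u_{I,n}=0$.
\item If $I\not\subset E_n$, then $u_{I,n}$ has at most $n^{1+3\kappa}$ frequencies, $\|u_{I,n}\|_{\ell^1}\leq n$ and $\|f-u_{I,n}\|_I\leq n^{\kappa/2}$. The intervals $I\not\subset E_n$ that contain a given point give $O(n)$ different polynomials $u_{I,n}$.
\item If $I\not\subset E_n$, there is a polynomial $q_{I,n}$ with
\[\|u_{I,2n}-u_{I,n}-q_{I,n}\|_{I^\circ}\lesssim n^{-\kappa}.\]
It has $O(n^{1+4\kappa})$ frequencies, these are $|I|^{-1}$-separated, and its coefficients are $O(n^{-1/2})$.
\item There is a family $\mathcal T_n\subset\mathcal D$ with $\sum_T|T|\lesssim n^{8\kappa}$ and $\sum_T\chi_T\lesssim n^{8\kappa}$ such that every nonzero $q_{I,n}$ equals $q_{T,n}$ for some $T\in\mathcal T_n$ containing $I$.
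\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to treat one grid.

{\bf Proof of (1) and (2):} Fix $n$. Start with the residual $f$ and visit the intervals $S$ in order of decreasing length. As long as some $n$ terms of the Fourier series of the residual on $S$ form a polynomial $p$ with $\|p\|_{\ell^2}>n^{-\kappa}$, subtract $p\chi_S$ and record the pair $(S,p)$. Each step lowers the squared $L^2$ norm of the residual by $|S|\|p\|_{\ell^2}^2$. So the process stops, and
\begin{equation}\label{bessel}
\sum_{(S,p)}|S|\,\|p\|_{\ell^2}^2\leq1.
\end{equation}
Let $u_{I,n}$ be the sum of the recorded polynomials $p$ with $S\supset I$. By construction,
\begin{equation}\label{uniform}
\text{any $n$ Fourier coefficients of $f-u_{I,n}$ on $I$ have $\ell^2$ norm at most $n^{-\kappa}$.}
\end{equation}

Let $S$ be an interval of the largest length. Each coefficient of $f-u_{S,n}$ on $S$ is either zero or the corresponding coefficient of $f$. Hence \eqref{uniform} gives $u_{S,n}\to f$ in $L^2(S)$. Later steps only lower the $L^2(S)$ norm of the residual, so $u_{I,n}\to f$ in $L^2(I)$ for $I\subset S$. If $Mf\leq1/n$ at a point of $I$, then the coefficients of $f$ on every $S\supset I$ have modulus at most $1/n$, and no such $S$ is recorded. This proves (1).

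Let $E_n'$ be the union of the set $\{\sum_{(S,p)}\|p\|_{\ell^2}^2\chi_S>n^\kappa\}$ and of all intervals $I$ with $\|f-u_{I,n}\|_I^2>n^\kappa$. For disjoint intervals $I$ we have $\sum_I\int_I|f-u_{I,n}|^2\leq1$. To see this, perform only the steps whose interval contains one of them. Together with \eqref{bessel} this gives $|E_n'|\leq2n^{-\kappa}$. If $I\not\subset E_n'$, the recorded pairs with $S\supset I$ satisfy $\sum\|p\|_{\ell^2}^2\leq n^\kappa$, so there are at most $n^{3\kappa}$ of them. In particular $\|u_{I,n}\|_{\ell^1}\leq n^{1/2+2\kappa}$. This proves (2) with $E_n=E_n'\cup E_{2n}'$.

{\bf Proof of (3) and (4):} Let $I\not\subset E_n$ and $h=u_{I,2n}-u_{I,n}$. Let $S$ be the smallest interval containing $I$ that was recorded for $n$ or for $2n$. If there is none, put $q_{I,n}=0$. Otherwise $h$ depends only on $S$. The intervals $S$ arising in this way have total length $O(n^{2\kappa})$ and overlap $O(n^{3\kappa})$.

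Let $\zeta$ be a standard smooth cutoff with $\chi_{I^\circ}\leq\zeta\leq\chi_I$. Let $\varphi$ be a polynomial with at most $2n^{1-\kappa}$ frequencies and $\|\varphi\|_{\ell^1}\lesssim n^2$. In the Fourier series of $\zeta\varphi$ on $I$, keep the $O(n)$ terms within $n^\kappa/|I|$ of a frequency of $\varphi$. The error is $O(n^{-10})$ uniformly on $I$. Thus \eqref{uniform}, for $n$ and for $2n$, gives
\begin{equation}\label{test}
\Big|\frac1{|I|}\int\zeta h\overline\varphi\,\Big|\lesssim n^{-\kappa}\|\zeta\varphi\|_I+n^{-5}.
\end{equation}

Call a gap $\Delta$ between consecutive frequencies of $h$ \emph{critical} for the length $\ell$ if $n^{-10}\leq\ell\Delta\leq n^{10}$. There are $O(n^{1+3\kappa})$ gaps, and each is critical for $O(\log n)$ dyadic lengths. So the lengths $\ell\leq|S|$ of $\mathcal D$ split into $O(n^{5\kappa})$ ranges of consecutive lengths, of two kinds. A range of the first kind is a single length. In a range of the second kind, at most $n^{1-\kappa}$ gaps are critical for some length in the range. Let $T\supset I$ be the grid interval whose length is the largest in the range of $|I|$. These intervals $T$ form a family $\mathcal T_n$ with the bounds in (4).

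We now find a polynomial $h_1$, depending only on $T$, with $O(n^{1+4\kappa})$ frequencies that are $|I|^{-1}$-separated, such that
\begin{equation}\label{hone}
\|h-h_1\|_{I^\circ}\lesssim n^{-\kappa}\qquad\text{and}\qquad\|\varphi\|_{\ell^2}\lesssim n^{-\kappa}
\end{equation}
for every sum $\varphi$ of at most $2n^{1-\kappa}$ terms of $h_1$. We then obtain $q_{I,n}$ by deleting the $\lceil n^{1-\kappa}\rceil$ largest terms of $h_1$. This changes $h_1$ by $O(n^{-\kappa})$ in $\|\cdot\|_I$, and the remaining coefficients are $O(n^{-\kappa-(1-\kappa)/2})$. So (3) and (4) will follow.

For a range of the first kind we have $T=I$. Let $h_1$ consist of the terms of the Fourier series of $\zeta h$ on $I$ that lie within $n^\kappa/|I|$ of a frequency of $h$. Then $h-h_1=O(n^{-5})$ on $I^\circ$. For $\varphi$ as in \eqref{hone}, the left side of \eqref{test} equals $\|\varphi\|_{\ell^2}^2$. Hence \eqref{hone} holds.

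For a range of the second kind, a gap that is never critical in the range is either smaller than $n^{-10}/|T|$, or larger than $n^{10}/\ell$ for all $\ell$ in the range. Group the frequencies joined by gaps smaller than $n^{-10}/|T|$ into clusters. Each cluster has diameter $O(n^{-8}/|T|)$. Replace the sum over each cluster by a single term, with a frequency from the cluster and the same value at the center of $T$. This gives
\[h=h_1+h_2+O(n^{-7})\quad\text{on }T,\]
where $h_2$ comes from the at most $2n^{1-\kappa}$ clusters next to a critical gap. Each frequency of $h_1$ is at distance at least $n^{10}/|I|$ from all other frequencies of $h_1+h_2$. The cross terms between such frequencies contribute $O(n^{-8})$ to \eqref{test}. Taking $\varphi=h_2$, we get
\[\frac1{|I|}\int\zeta|h_2|^2\lesssim n^{-\kappa}\|\zeta h_2\|_I+n^{-5},\]
so $\|h_2\|_{I^\circ}\lesssim n^{-\kappa}$. Taking $\varphi$ as in \eqref{hone}, we get $\|\varphi\|_{\ell^2}^2\lesssim n^{-\kappa}\|\varphi\|_{\ell^2}+n^{-5}$. Again \eqref{hone} holds.
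\end{proof}

\section{Proof of Theorem \ref{thm:porous}: Porous directions}
In this section $\Theta\subset[-1,1-a]\setminus\{0\}$ satisfies \eqref{porous}. For polynomials $q(y)=\sum_{\xi\in\Lambda}\mathfrak a_\xi e(\xi y)$ and $q'(z)=\sum_{\eta\in\Lambda'}\mathfrak b_\eta e(\eta z)$ we have
\begin{equation}\label{formula}
\A_{t,\alpha}(q,q')(x)=\sum_{\xi,\eta}\mathfrak a_\xi\mathfrak b_\eta\,\widehat\psi(t(\xi+\alpha\eta))\,e((\xi+\eta)x).
\end{equation}
Call $(t,\alpha)$ \emph{admissible} if $\alpha\in\Theta$, the set $\Lambda$ is $(48t)^{-1}$-separated and the set $\Lambda'$ is $(48|\alpha|t)^{-1}$-separated. In this case
\begin{equation}\label{schur}
\sum_{\xi,\eta}(1+|t(\xi+\alpha\eta)|)^{-2}\lesssim\min\{\#\Lambda,\#\Lambda'\}.
\end{equation}
The next lemma improves the resulting bound on \eqref{formula} by a power, for all slopes and scales at once.

\begin{lemma}[Key lemma]\label{key}
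There is $c_1\in(0,1)$, depending only on $C_0$ and $d$, with the following property. Let $q,q'$ have at most $N$ frequencies each, with coefficients of modulus at most $1$, and let $K$ be a bounded interval. Outside a subset of $K$ of measure $O(N^{-c_1}|K|)$, every $x\in K$ satisfies
\[|\A_{t,\alpha}(q,q')(x)|\lesssim N^{1-c_1}\]
for all admissible $(t,\alpha)$ with $|\alpha|t\leq|K|$.
\end{lemma}

We prove it in Section~\ref{sec:key}. From now on $\kappa=c_1/40$. Given $f,g$ with $\|f\|_2=\|g\|_2=1$, let $u_{I,n},q_{I,n},\mathcal T_n$ be the objects of Lemma~\ref{decomp} for $f$, and let $v_{J,n},q'_{J,n},\mathcal T'_n$ be those for $g$.

\begin{proposition}\label{residual}
For each dyadic $n_0\geq2$ there is a set $E$ with $|E|\lesssim n_0^{-\kappa}$, containing the sets $E_n$ of $f$ and $g$ for all $n\geq n_0$, such that
\[|\A_{t,\alpha}(f-u_{I,n_0},\,g-v_{J,n_0})(x)|\lesssim n_0^{-\kappa/2}\]
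whenever $x\notin E$, $\alpha\in\Theta$, $I$ is adapted to $(x,t)$ and $J$ is adapted to $(x,|\alpha|t)$.
\end{proposition}
\begin{proof}
Let $x$ lie outside all the sets $E_n$, $n\geq n_0$. By Lemma~\ref{decomp}, the function $f-u_{I,n_0}$ has norm $O(n_0^{\kappa/2})$ in $\|\cdot\|_{I^\circ}$, and it differs from $\sum_{n\geq n_0}q_{I,n}$ by $O(n_0^{-\kappa})$. The same holds for $g$. By \eqref{CS}, the average in the statement is
\[\sum_{n,m\geq n_0}\A_{t,\alpha}(q_{I,n},q'_{J,m})(x)+O(n_0^{-\kappa/2}).\]
The sums are dyadic. So it suffices to bound each term by $C\max(n,m)^{-\kappa}$ outside a set of measure $O(\max(n,m)^{-\kappa})$ that does not depend on $t,\alpha,I,J$. We assume $n\geq m$, as the other case is identical.

If $m\leq n^{1-c_1}$, then \eqref{schur} gives the bound $C(nm)^{-1/2}m^{1+4\kappa}\lesssim n^{4\kappa-c_1/2}$.

Let $m>n^{1-c_1}$. A nonzero term has $q_{I,n}=q_{T,n}$ and $q'_{J,m}=q'_{T',m}$ for some $T\in\mathcal T_n$ and $T'\in\mathcal T'_m$, with $x\in T\cap T'$ and $|\alpha|t\leq|T\cap T'|$. Apply Lemma~\ref{key} to each pair $(T,T')$, with $K=T\cap T'$ and $N\approx n^{1+4\kappa}$. We get the bound $C(nm)^{-1/2}N^{1-c_1}\lesssim n^{4\kappa-c_1/2}$ outside a set of measure
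\[\lesssim n^{-c_1}\sum_{T,T'}|T\cap T'|\lesssim n^{16\kappa-c_1}.\]
Since $c_1=40\kappa$, all these quantities are $O(n^{-\kappa})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:porous}]
We prove \eqref{level} with $H=1$ and $b=\frac12+\frac\kappa{12}$. If $\min(|A|,|B|)\leq\varepsilon^{2/3}$, this follows from \eqref{trivial}. Otherwise $|A|,|B|\leq\varepsilon^{1/3}$. Then $f=|A|^{-1/2}\chi_A$ and $g=|B|^{-1/2}\chi_B$ have $L^2$ norm $1$ and $L^1$ norm at most $\varepsilon^{1/6}$.

Choose $n_0\approx\varepsilon^{-1/6}$. The set $E\cup\{Mf>1/n_0\}\cup\{Mg>1/n_0\}$ has measure $O(1)$. For $x$ outside it, Lemma~\ref{decomp}(1) shows that $u_{I,n_0}=v_{J,n_0}=0$ whenever $x\in I\cap J$. Proposition~\ref{residual} then gives
\[\M_\Theta(\chi_A,\chi_B)(x)=\varepsilon^{1/2}\M_\Theta(f,g)(x)\lesssim\varepsilon^b.\]
The theorem follows from \eqref{interp}, with $\theta=\frac1b-1$.
\end{proof}

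\subsection{Proof of Key Lemma \ref{key}}\label{sec:key}
Assume $N\geq2$ and put $\gamma=c_0/80$, where $c_0$ comes from Lemma~\ref{energy} with $C_0$ replaced by a large absolute multiple of $C_0$.

We first treat sharp cutoffs. Suppose that $\Lambda$ is $\delta$-separated and $\Lambda'$ is $\delta'$-separated, with $\delta'\geq(48|K|)^{-1}$. A \emph{strip} is a set
\[Z=\{(\xi,\eta)\in\Lambda\times\Lambda':|\xi+\alpha\eta|\leq w\}\]
with $\alpha\in\Theta$ and $0\leq w\leq\frac a4\min(\delta,|\alpha|\delta')$. For any set $Z$ of pairs, put $S_Z(x)=\sum_Z\mathfrak a_\xi\mathfrak b_\eta e((\xi+\eta)x)$. We claim that
\begin{equation}\label{strips}
\max_{Z\text{ a strip}}|S_Z(x)|\lesssim N^{1-\gamma/4}
\end{equation}
on $K$, outside a set of measure $O(N^{-\gamma}|K|)$. We use three facts.
\begin{enumerate}
\item[(a)] Each $\xi$ and each $\eta$ occurs in at most one pair of a strip.
\item[(b)] Since $\xi+\eta=(1-\alpha)\eta+(\xi+\alpha\eta)$, the sums $\xi+\eta$ in a strip are $a\delta'/2$-separated. So $\|S_{Z'}\|_K^2\lesssim N$ for every subset $Z'$ of a strip.
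\item[(c)] Strips cut out $O(m^2)$ subsets of any set of $m$ pairs, because the conditions $\pm(\xi+\alpha\eta)\leq w$ define half-planes in $(\alpha,w)$. In particular there are $O(N^4)$ strips.
\end{enumerate}
Discard the at most two frequencies with $|\eta|<\delta'$. The remaining pairs of a strip satisfy
\begin{equation}\label{sizes}
\tfrac34|\alpha\eta|\leq|\xi|\leq\tfrac54|\alpha\eta|,\qquad\tfrac a2|\eta|\leq|\xi+\eta|\leq3|\eta|.
\end{equation}
Let $\Lambda_k=\{\xi\in\Lambda:2^k\leq|\xi|<2^{k+1}\}$, and define $\Lambda'_l$ in the same way.

{\bf Small blocks:} Let $Z'$ be the part of a strip $Z$ that comes from blocks with $\#\Lambda'_l\leq N^{1-\gamma}$. Multiply $S_{Z'}$ by a Schwartz bump at scale $|K|$ that has modulus at least $1$ on $K$ and spectrum within $a/(400|K|)$ of the origin. By \eqref{sizes}, the contribution of $\Lambda_l'$ then has frequencies of size comparable to $2^l$. The Littlewood--Paley inequality with exponent $\nu=20/\gamma$ gives
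\[\frac1{|K|}\int_K|S_{Z'}|^\nu\lesssim\Big(\sum_{l:\,\#\Lambda'_l\leq N^{1-\gamma}}(\#\Lambda'_l)^2\Big)^{\nu/2}\leq N^{\nu(1-\gamma/2)}.\]
So $|S_{Z'}|\leq N^{1-\gamma/4}$ outside a set of measure $O(N^{-5}|K|)$. By (c) we can take the union of these sets over all strips.

{\bf Large blocks:} At most $N^\gamma$ blocks $\Lambda'_l$ remain. In a given strip each of them is paired with $O(1)$ blocks $\Lambda_k$. So the blocks with $\#\Lambda_k\leq N^{1-2\gamma}$ contribute $O(N^{1-\gamma})$. This leaves at most $N^{3\gamma}$ pairs $(k,l)$. Fix one of them and intersect all strips with $\Lambda_k\times\Lambda'_l$. It suffices to show that now
\begin{equation}\label{block}
\max_Z|S_Z|\leq2N^{1-4\gamma}\quad\text{outside a set of measure }O(N^{-4\gamma}|K|).
\end{equation}

By \eqref{sizes}, only slopes with $2^{k-l-2}\leq|\alpha|\leq2^{k-l+2}$ matter. Put
\[r=\min(2^{-k}\delta,2^{-l}\delta'),\qquad\langle u\rangle=\lfloor r^{-1}\log|u|\rfloor.\]
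The map $\langle\cdot\rangle$ is $O(1)$-to-one on $\Lambda_k$ and on $\Lambda'_l$. A strip of slope $\alpha$ is contained in $U_{\langle\alpha\rangle}$, where
\[U_p=\{(\xi,\eta)\in\Lambda_k\times\Lambda_l':|\langle\xi\rangle-\langle\eta\rangle-p|\leq C\},\qquad\#U_p\lesssim N.\]
Let $P$ be the set of the values $p=\langle\alpha\rangle$, for the relevant $\alpha\in\Theta$, such that $\#U_p>N^{1-4\gamma}$. Strips with $\langle\alpha\rangle\notin P$ satisfy the bound in \eqref{block} everywhere.

Condition \eqref{porous} is dilation invariant, and the logarithm is bi-Lipschitz on $[\frac14,4]$. So Lemma~\ref{energy} applies to $P$. Write $\sum_{p\in P}\#U_p$ as a sum of $O(1)$ integrals of products of three exponential sums. H\"older's inequality with exponents $4,4,2$ gives
\[N^{1-4\gamma}\#P\leq\sum_{p\in P}\#U_p\lesssim\mathcal E(P)^{1/4}N^{3/4}N^{1/2}\lesssim(\#P)^{(3-c_0)/4}N^{5/4}.\]
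Hence
\[\#P\lesssim N^{(1+16\gamma)/(1+c_0)}\leq N^{1-c_0/2+16\gamma}.\]

Fix $p\in P$ and pick $\lceil CN^{4\gamma}\log N\rceil$ random elements of $U_p$. There are $O(N^8)$ pairs of strips. So, with positive probability, any two strips in $U_p$ that agree on the sample differ in at most $N^{1-4\gamma}$ elements. By (c) we can therefore choose $O(N^{9\gamma})$ strips such that every strip in $U_p$ differs from a chosen one in at most $N^{1-4\gamma}$ elements. By (b), each chosen strip has $|S_Z|\leq N^{1-4\gamma}$ outside a set of measure $O(N^{8\gamma-1}|K|)$. The total measure of these sets, over all $p\in P$, is $O(N^{33\gamma-c_0/2}|K|)$. This proves \eqref{block}, and hence \eqref{strips}.

{\bf Smooth cutoffs:} Let $L=\lceil N^{\gamma/20}\rceil$. Split each of $\Lambda$ and $\Lambda'$ into $L$ subsets by taking every $L$-th element. These subsets are separated by $\delta=L\max(48t)^{-1}$ and $\delta'=L\max(48|\alpha|t)^{-1}$ respectively, where the maxima run over the pairs $(t,\alpha)$ in the lemma. We have
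\[\widehat\psi(u)=-\int_0^{aL/200}\widehat\psi\,'(\rho)\,\chi_{\{|u|\leq\rho\}}\,d\rho+O\big(L^{-1}(1+|u|)^{-2}\big).\]
Insert this in \eqref{formula}. By \eqref{schur} the error term contributes $O(N/L)$. For each of the $L^2$ pairs of subsets, the main term is an integral of sums over strips with $w=\rho/t$. By \eqref{strips} these terms contribute $O(L^2N^{1-\gamma/4})$ outside a set of measure $O(L^2N^{-\gamma}|K|)$. The lemma follows with $c_1=\gamma/20$.\qed

\section{Auxiliary results for Theorem \ref{thm:lac}}
Let $A,B,\varepsilon$ be as in Section~\ref{sec:level}, so that $|A|,|B|\leq1$ and $\varepsilon$ is small.

\subsection{Selection of scales and slopes}
\begin{lemma}\label{select}
Let $\Theta$ be porous. There are a set $E$ with $|E|\lesssim\varepsilon$ and finitely many triples $(K_j,t_j,\alpha_j)$, where $\alpha_j\in\Theta$ and $K_j$ is an interval of length $2|\alpha_j|t_j$, such that $\sum_j|K_j|\lesssim\varepsilon^{-C_1}$ and
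\[\M_\Theta(\chi_A,\chi_B)(x)\leq C\varepsilon+\max_j\chi_{K_j}(x)\A_{t_j,\alpha_j}(\chi_A,\chi_B)(x),\qquad x\notin E.\]
The exponent $C_1$ depends only on $C_0$ and $d$.
\end{lemma}
\begin{proof}
Let $f=|A|^{-1/2}\chi_A$ and $g=|B|^{-1/2}\chi_B$. Take dyadic numbers $n_0\approx\varepsilon^{-2/\kappa}$ and $n_1\approx n_0^{2/\kappa}$, and let $E$ be the set of Proposition~\ref{residual}. For $x,t,\alpha,I,J$ as in that proposition, write $u_i=u_{I,n_i}$ and $v_i=v_{J,n_i}$.

For any real $\xi$, the number $\A_{t,\alpha}(e(\xi\,\cdot),g-v_1)(x)$ is the average over $J$ of $g-v_1$ against a modulated bump. The Fourier coefficients of this bump on $J$ have bounded $\ell^1$ norm, so the number is $O(n_1^{-\kappa})$ by Lemma~\ref{decomp}(1). Hence
\[|\A_{t,\alpha}(u_0,g-v_1)(x)|\lesssim n_0n_1^{-\kappa}\lesssim\varepsilon.\]
The same bound holds for the pair $(f-u_1,v_0)$. With Proposition~\ref{residual} we obtain, at the point $x$,
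\begin{equation}\label{model}
\A_{t,\alpha}(f,g)=\A_{t,\alpha}(u_0,v_1)+\A_{t,\alpha}(u_1,v_0)-\A_{t,\alpha}(u_0,v_0)+O(\varepsilon).
\end{equation}

Expand the three terms by \eqref{formula}. They involve at most $\varepsilon^{-C}$ pairs $(\xi,\eta)$, with coefficients of total modulus at most $\varepsilon^{-C}$. Split $\R$ into $\varepsilon^{-O(1)}$ intervals on each of which $\widehat\psi$ varies by at most $\varepsilon^{C+1}$. The \emph{type} of $(t,\alpha)$ is the list of the intervals that contain the numbers $t\xi+\alpha t\eta$. These numbers are linear in $(t,\alpha t)\in\R^2$. So for a given quadruple $(u_0,u_1,v_0,v_1)$ there are $\varepsilon^{-O(1)}$ types.

Consider the bounded set of points $x\notin E$ with $\M_\Theta(\chi_A,\chi_B)(x)>\varepsilon$. For each of them choose a maximizing pair $(t,\alpha)$ and put $K_x=[x-|\alpha|t,x+|\alpha|t]$. Choose $I$ and $J$ adapted to $(x',t)$ and $(x',|\alpha|t)$ for all $x'\in K_x$. Label $x$ by its quadruple and by the type of $(t,\alpha)$. For each label, cover the points with that label by a subfamily of their intervals $K_x$ with overlap at most two. Let $(K_j,t_j,\alpha_j)$ list all the selected intervals and their parameters.

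Suppose that $x\in K_j$ has the same label as the center of $K_j$. Apply \eqref{model} at $x$, once with the data of $x$ and once with the data of the center. The two results differ by $O(\varepsilon)$, which gives the pointwise bound. Finally, $K_x\subset I\cap J$, so by Lemma~\ref{decomp}(2) each point lies in $\varepsilon^{-O(1)}$ selected intervals. These intervals lie in $\{M\chi_A\gtrsim\varepsilon\}$, a set of measure $O(1/\varepsilon)$. This bounds $\sum_j|K_j|$.
\end{proof}

\subsection{Regular sets}
Let $\|u\|$ be the distance from $u$ to $\Z$. For $\ell>0$ and a finite set $\Gamma\subset\R$, consider the Bohr sets
\[\Bo(\rho)=\{h\in\R:|h|\leq\rho\ell,\ \|\gamma h\|\leq\rho\text{ for all }\gamma\in\Gamma\}.\]
Let $L\geq2$ and $\rho=e^{-L}$. A finite union $P$ of intervals is \emph{$(\ell,L)$-regular} if it has positive measure and diameter at most $\ell$, and
\[|P+\Bo(\rho)|\leq6|P|\]
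for some $\Gamma$ with $\#\Gamma\leq L$. We fix such a $\Gamma$ and put $P^+=P+\Bo(\rho/2)$.

Any set of diameter at most $\ell$ splits into at most $e^{C_2L^2}$ \emph{cells}, such that differences within a cell lie in $\Bo(\rho/4)$. Here $C_2$ is absolute. In particular $|P|\geq|\Bo(\rho)|/6\gtrsim e^{-C_2L^2}\ell$.

We use the following case of a theorem of Schoen and Sisask \cite[Theorem 5.4]{ScS}, which builds on \cite{CrS,San}.
\begin{quote}
Let $U,V,W$ be subsets of a finite cyclic group. Suppose that $U$ and $V$ have density at least $m$ and that $\#V\leq\#W$. Then there is a Bohr set of rank $O(\log^4(2/m))$ and radius at least $(m/2)^C$ such that translating $W$ by any of its elements changes the proportion of pairs $(u,v)\in U\times V$ with $u-v\in W$ by at most $\frac14$.
\end{quote}
The next lemma combines it with the sifting argument of \cite{KM}; compare \cite[Section 5]{AG1}.

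\begin{lemma}\label{sift}
Let $0<\delta\leq\beta\leq1$ and $L(\delta)=C\log^8(2/\delta)$, with $C$ a large absolute constant. Let $A'\subset\R$ be measurable, and suppose that $|A'\cap P|\leq\beta|P|$ for every $(\ell,L(\delta))$-regular set $P$. If $X,Y$ have diameter at most $\ell$ and measure at least $\delta\ell$, then
\[\int_X\int_Y\chi_{A'}(x+y)\,dy\,dx\lesssim\beta|X||Y|.\]
\end{lemma}
\begin{proof}
Let $\beta'$ be the integral divided by $|X||Y|$. We may assume that $\beta'\geq\delta$, and we must find a regular set in which $A'$ has density $\gtrsim\beta'$. Normalize so that $\ell=1$, $X,Y\subset[0,1]$ and $A'\subset[0,2]$. The measure of a regular set is bounded below in terms of $\delta$. So, by approximation in measure, we may assume that the three sets are unions of intervals $[j/N,(j+1)/N)$ with $N$ large.

Identify these sets with subsets of $\Z/10N\Z$, and let $\mu$ be normalized counting measure. Put $F(x)=\mathbb E_{y\in Y}\chi_{A'}(x+y)$. After shifting $A'$ by one step if necessary, $F$ has mean at least $\beta'/2$ on $X$. Let
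\[\sigma=\delta/10,\qquad\nu=\lceil\log(8/\sigma)\rceil,\qquad W=\{F\geq\beta'/8\}.\]
By Jensen's inequality, $\int F^\nu d\mu\geq\sigma(\beta'/2)^\nu\geq8\int_{W^c}F^\nu d\mu$.

For independent uniform elements $s_1,\dots,s_\nu$ put $U=\bigcap_i(A'-s_i)$ and $V=\bigcap_i(Y-s_i)$. A pair $(u,v)$ lies in $U\times V$ with probability $(\mu(Y)F(u-v))^\nu$. Thus $\mathbb E\,\mu(U)\mu(V)\geq\sigma^{2\nu+1}$, and the pairs with $u-v\notin W$ account for at most one eighth of this expectation. So for some choice we have $\mu(U)\mu(V)\geq\sigma^{2\nu+1}/2$, and $u-v\in W$ for at least three quarters of the pairs in $U\times V$. Then $\#W\geq\frac34\#V$, and by discarding the worst elements of $V$ we can arrange that $\#V\leq\#W$.

Write $\mathsf B(r)=\{j:\|\gamma j/10N\|\leq r\text{ for all }\gamma\in\Gamma_0\}$, where $\Gamma_0\subset[0,10N)$ is a set of integers. The quoted theorem gives $\Gamma_0$ and $r_0$, with $\#\Gamma_0\lesssim\log^8(2/\delta)$ and $\log(1/r_0)\lesssim\log^2(2/\delta)$, such that
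\[\mathbb E_{u\in U,\,v\in V}F(u-v+j)\geq\beta'/16\qquad\text{for all }j\in\mathsf B(r_0).\]
We may assume that $1\in\Gamma_0$ and $r_0\leq\frac1{100}$. Let $\rho=e^{-L(\delta)}$. Since $\mu(\mathsf B(r_0/2))\geq(r_0/4)^{\#\Gamma_0}$, the pigeonhole principle gives $r\in[r_0/2,r_0]$ with $\#\mathsf B(r+2\rho)\leq2\,\#\mathsf B(r)$. Averaging over $j\in\mathsf B(r)$, we find a translate of $\mathsf B(r)$ in which $A'$ has density at least $\beta'/16$.

Let $P\subset\R$ be the corresponding union of intervals, which has diameter at most $1$. Let $\Gamma=\{N\}\cup\frac1{10}\Gamma_0$. Every $h\in\Bo(\rho)$ is within $\rho/N$ of a number $j/N$ with $j\in\mathsf B(2\rho)$. Hence
\[|P+\Bo(\rho)|\leq3\,\#\mathsf B(r+2\rho)/N\leq6|P|,\]
and $P$ is regular.
\end{proof}

\subsection{From the plane to the diagonal}
In this subsection $\Theta$ is a finite subset of $[-1,1-a]$ that is lacunary of order $D$. For a function $F$ on $\R^2$ put
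\[M_\Theta F(y,z)=\sup_{\alpha\in\Theta,\ t>0}\frac1{2t}\int_{-t}^t|F(y+s,z+\alpha s)|\,ds.\]
Part (1) of the next lemma is the theorem of \cite{NSW,SS} with control of the constant. We recall the proof, in the form due to Christ (see \cite{Car}), in order to follow that constant.

\begin{lemma}\label{linear}\leavevmode
\begin{enumerate}
\item For $W\subset\R^2$ and $0<\lambda<1$ we have
\[|\{M_\Theta\chi_W>\lambda\}|\lesssim\lambda^{-1}\log^C(2/\lambda)\,|W|.\]
\item Let $G\subset\R$ have finite measure, let $\alpha:G\to\Theta$ be measurable, and let $w>0$. Then the set $U=\{(x+s,x+\alpha(x)s):x\in G,\ |s|\leq w\}$ satisfies $|U|\gtrsim w|G|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both parts use induction on $D$, and the case $D=0$ is clear. In the inductive step it suffices to treat one set $\Theta'$ as in \eqref{annuli}, with $\alpha_0\notin\Theta'$.

{\bf Proof of (1):} We show that $\|M_\Theta\|_{p\to p}\lesssim(p-1)^{-C}$ for $1<p\leq2$ and all finite sets $\Theta\subset\R$ of order $D$. The choice $p=1+1/\log(e/\lambda)$ then gives (1). After a shear we have $\alpha_0=0$. We may use averages with multipliers $\widehat\varphi(t(\xi+\alpha\eta))$, where $\varphi\geq\chi_{[-1,1]}$ is a Schwartz function with spectrum in $[-1,1]$.

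For $\alpha\in\Theta'_j$, split the multiplier smoothly into the parts $2^{-j}t|\eta|\leq20$ and $2^{-j}t|\eta|\geq10$. The first part is controlled by the strong maximal operator $M_S$. The second part is supported in the sector $2^{-j-2}\leq|\xi/\eta|\leq2^{-j+1}$. Let $S_j$ be smooth sector multipliers, dilates of one another, that equal $1$ on these sectors. Then
\[M_{\Theta'}F\lesssim M_SF+\sup_jM_{\Theta_j'}(M_SS_jF),\qquad F\geq0.\]
The Marcinkiewicz multiplier theorem and the Fefferman--Stein inequality give
\[\Big\|\Big(\sum_j|M_SS_jF|^2\Big)^{1/2}\Big\|_p\lesssim(p-1)^{-C}\|F\|_p.\]
Let $B_0=\|M_{\Theta'}\|_{p\to p}$, which is finite, and $B_1=\max_j\|M_{\Theta'_j}\|_{p\to p}$. The map $(F_j)\mapsto(M_{\Theta_j'}F_j)$ has norm at most $B_1$ on $L^p(\ell^p)$ and at most $B_0$ on $L^p(\ell^\infty)$. Interpolating to $L^p(\ell^2)$, we get
\[B_0\lesssim(p-1)^{-C}\big(1+B_1^{p/2}B_0^{1-p/2}\big).\]
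Hence $B_0\lesssim(p-1)^{-2C}B_1$, which closes the induction.

{\bf Proof of (2):} The numbers $\gamma=1/(1-\alpha)$ also form a lacunary set of order $D$, with a larger $K_0$. Let $G_\gamma$ be the corresponding partition of $G$, and put $m(y,v)=\sum_\gamma\chi_{G_\gamma}(y-\gamma v)$ for $|v|\leq aw$. Then $\iint m=2aw|G|$, and $m(y,v)>0$ implies $(y,y-v)\in U$. By the Cauchy--Schwarz inequality it suffices to prove that $\iint m^2\lesssim w|G|$. We prove this by induction on the order of the set of values $\gamma$.

Pairs $\gamma,\gamma'$ from equal or adjacent sets \eqref{annuli} are handled by the Cauchy--Schwarz inequality and the induction hypothesis. If $\gamma$ has index $j$ and $\gamma'$ has index at least $j+2$, then $|\gamma-\gamma'|\approx2^{-j}$. Such a pair contributes
\[\lesssim2^j\int_{G_\gamma}\big|G_{\gamma'}\cap[x-2^{1-j}w,x+2^{1-j}w]\big|\,dx.\]
The sets $G_{\gamma'}$ are disjoint, so the sum over $\gamma'$ is $O(w|G_\gamma|)$. Summing over $\gamma$ finishes the proof.
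\end{proof}

For an $(\ell,L)$-regular set $P$ define
\[\mathcal N_P(x)=\max_{\alpha\in\Theta}\max_t\frac1{2t}\int_{-t}^t\chi_{P^+}(x+s)\chi_B(x+\alpha s)\,ds,\]
where $t$ runs over any finite set of dyadic numbers $t\leq\ell$. The almost periods of $P$ let us move segments away from the diagonal, and so make the planar estimate available.

\begin{lemma}\label{transfer}
If $M\chi_B\leq|B|$ on the set $G$, then
\[\int_G\mathcal N_P\lesssim\big(L+\log(1/|B|)\big)^C\,|P||B|.\]
\end{lemma}
\begin{proof}
We first split the scales $t$ into $O(L^2)$ ranges $[w,w']$ such that
\begin{equation}\label{periods}
\Bo(\rho/2)\cap[-w',w']\text{ contains $\gtrsim w'/w$ points that are $5w$-separated.}
\end{equation}
This is trivial if $w=w'$, which takes care of the $O(L)$ scales above $\rho\ell/2$. For the other scales put
\[\Psi(h)=\prod_{\gamma\in\Gamma}\Big(1-\frac{2\|\gamma h\|}\rho\Big)_+,\qquad k_w(h)=\frac1w\Big(1-\frac{|h|}w\Big)_+,\]
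and let $m(w)=\Psi*k_w(0)$. The function $\Psi$ is an absolutely convergent sum of exponentials with nonnegative coefficients, and its constant term is at least $(\rho/2)^L$. Also $0\leq\widehat{k_{2w}}\leq\widehat{k_w}$. Hence
\[\|\Psi*k_w\|_\infty=m(w),\qquad(\rho/2)^L\leq m(2w)\leq m(w)\leq1.\]
So these scales split into $O(L^2)$ ranges with $m(w)\leq2m(w')$. In such a range $\int_{-w'}^{w'}\Psi\geq w'm(w')$, while the integral of $\Psi$ over any interval of length $w$ is $O(wm(w'))$. This proves \eqref{periods}.

Fix a range and $0<\lambda<1$. Let $G_\lambda$ be the set of $x\in G$ where some average in $\mathcal N_P(x)$ with $t\in[w,w']$ exceeds $\lambda$. Let $\alpha(x)$ be the slope of such an average. Let $U$ be the set in Lemma~\ref{linear}(2) formed with $G_\lambda$, and put
\[W=\{(y,z)\in(P+\Bo(\rho))\times B:\ |y-z|\leq3w',\ \operatorname{dist}(y,G)\leq2w'\}.\]
Since $M\chi_B\leq|B|$ on $G$, we have $|W|\lesssim w'|P||B|$.

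Let $h$ be one of the points in \eqref{periods}, and translate the segment chosen for $x\in G_\lambda$ by $(h,0)$. Since $P^++h\subset P+\Bo(\rho)$, the set $W$ has density greater than $\lambda$ on the translated segment. Thus $M_\Theta\chi_W>\lambda/2$ on $U+(h,0)$. These translates of $U$ are disjoint, because $U\subset\{|y-z|\leq2w\}$. By Lemma~\ref{linear},
\[\frac{w'}w\cdot w|G_\lambda|\lesssim|\{M_\Theta\chi_W>\lambda/2\}|\lesssim\lambda^{-1}\log^C(2/\lambda)\,w'|P||B|.\]
We also have $|G_\lambda|\lesssim\ell\lesssim e^{C_2L^2}|P|$. Integrate in $\lambda$, using the second bound for $\lambda\leq e^{-C_2L^2}|B|$, and sum over the ranges.
\end{proof}

\section{Proof of Theorems \ref{thm:lac} and \ref{thm:N}: Lacunary and finite sets}
Both theorems follow from one local estimate.

\begin{proposition}\label{local}
Let $\Theta\subset[-1,1-a]\setminus\{0\}$ be lacunary of order $D$, let $\tau>0$, and let $A,B,\varepsilon$ be as in Section~\ref{sec:level}. There is a set $E$ with $|E|\lesssim\varepsilon$ such that
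\[\int_G\M_\Theta(\chi_A,\chi_B)\lesssim\varepsilon^{1-\tau}\]
for every measurable $G\subset\{M\chi_B\leq|B|\}\setminus E$ with $|G|\leq1$.
\end{proposition}
\begin{proof}
Take $E$ and $(K_j,t_j,\alpha_j)$ from Lemma~\ref{select}. There are disjoint sets $G_j\subset G\cap K_j$ with
\begin{equation}\label{split}
\int_G\M_\Theta(\chi_A,\chi_B)\leq C\varepsilon+\sum_j\int_{G_j}\A_{t_j,\alpha_j}(\chi_A,\chi_B).
\end{equation}
Fix an integer $k>1/\tau$. For $0\leq i\leq k$ put $\beta_i=\varepsilon^{1-i/k}$, and define
\[\delta_0=\varepsilon^{C_1+1},\qquad L_i=L(\delta_i),\qquad\delta_{i+1}=\delta_0e^{-C_2L_i^2}.\]
Then $\delta_i\leq\beta_i$ and $L_i\leq\log^C(1/\varepsilon)$, where $C$ depends on $k$.

{\bf Decomposition of $A$:} For each $i<k$ we run the following process, starting afresh from the set $A$. Go through the values $t$ taken by the $t_j$ in decreasing order. As long as the remaining set has density greater than $\beta_i$ in some $(8t,L_i)$-regular set $P$, remove its part $A_P$ that lies in $P$. Put $P$ in a family $\mathcal P_i$ and write $\ell_P=8t$. The process stops, because $|P|$ is bounded below. The sets $A_P$ with $P\in\mathcal P_i$ are disjoint, so
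\begin{equation}\label{mass}
\beta_i\sum_{P\in\mathcal P_i}|P|\leq|A|.
\end{equation}

Let $A_{i,t}$ be the set that remains when the value $t$ has been treated, and put $A_{k,t}=A$. For $0\leq i\leq k$, Lemma~\ref{sift} applies to $A_{i,t}$ with the parameters $\delta_i$, $\beta_i$ and $\ell=8t$. For a point of $A\setminus A_{0,t}$, consider the largest $i$ such that it is not in $A_{i,t}$. This shows that
\begin{equation}\label{cover}
A\subset A_{0,t}\cup\bigcup_{i<k}\ \bigcup_{P\in\mathcal P_i,\ \ell_P\geq8t}(A_P\cap A_{i+1,t}).
\end{equation}

{\bf One term of \eqref{split}:} Fix $j$ and write $t=t_j$, $\alpha=\alpha_j$. The sets
\[X=(1-1/\alpha)G_j,\qquad Y=\alpha^{-1}(B\cap3K_j)\]
have diameter at most $8t$. For $S\subset\R$ put
\begin{align*}
\mathcal Q(S)&=\frac1{|\alpha|t}\int_{G_j}\int_{B\cap3K_j}\chi_S\Big(x+\frac{z-x}\alpha\Big)\,dz\,dx\\
&=\frac{|\alpha|}{(1-\alpha)t}\int_X\int_Y\chi_S(x+y)\,dy\,dx.
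\end{align*}
The last prefactor is comparable to $|K_j|/t^2$. From the first formula,
\[\int_{G_j}\A_{t,\alpha}(\chi_A,\chi_B)\leq\mathcal Q(A),\qquad\mathcal Q(\R)\lesssim|G_j|.\]
It also gives $\mathcal Q(P^+)\lesssim\int_{G_j}\mathcal N_P$ if $\ell_P\geq8t$, where $\mathcal N_P$ is formed with all the scales $4t_{j'}\leq\ell_P$.

If $|X|,|Y|\geq8\delta_0t$ we use Lemma~\ref{sift}, and otherwise the trivial bound. This gives
\[\mathcal Q(A_{0,t})\lesssim\varepsilon|G_j|+\delta_0|K_j|.\]

Now let $P\in\mathcal P_i$ with $\ell_P\geq8t$. Split $X$ and $Y$ into at most $e^{C_2L_i^2}$ cells each, using the Bohr set of $P$. Call a cell small if its measure is less than $8\delta_{i+1}t$. The small cells have total measure $O(\delta_0t)$. So their contribution to $\mathcal Q(A_P)$ is $O(\delta_0|K_j||A_P\cap J|/t)$, where $J$ is a fixed interval of length $16t$ that contains $X+Y$. These errors sum over $P\in\mathcal P_i$ to $O(\delta_0|K_j|)$.

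Let $X',Y'$ be cells that are not small. If $X'+Y'$ misses $P$, they contribute nothing to $\mathcal Q(A_P)$. Otherwise $X'+Y'\subset P^+$, and Lemma~\ref{sift} gives
\[\int_{X'}\int_{Y'}\chi_{A_{i+1,t}}(x+y)\,dy\,dx\lesssim\beta_{i+1}\int_{X'}\int_{Y'}\chi_{P^+}(x+y)\,dy\,dx.\]
Summing over the cells and using \eqref{cover}, we obtain
\[\mathcal Q(A)\lesssim\varepsilon|G_j|+\delta_0|K_j|+\sum_{i<k}\beta_{i+1}\sum_{P\in\mathcal P_i}\int_{G_j}\mathcal N_P.\]

{\bf Summation:} The first two terms sum over $j$ to $O(\varepsilon)$. By Lemma~\ref{transfer} and \eqref{mass}, the last term sums to at most a constant times
\[\log^C(1/\varepsilon)\,|B|\sum_{i<k}\beta_{i+1}\sum_{P\in\mathcal P_i}|P|\lesssim\log^C(1/\varepsilon)\,\varepsilon^{-1/k}|A||B|\lesssim\varepsilon^{1-\tau}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lac}]
The set $E\cup\{M\chi_B>|B|\}$ has measure $O(1)$. Suppose that $\M_\Theta(\chi_A,\chi_B)>\lambda$ on a set of measure $1$ in its complement. Then $\lambda\lesssim\varepsilon^{1-\tau}$ by Proposition~\ref{local}. So \eqref{level} holds with $H=1$ and every $b<1$. The quadrilaterals of Section~\ref{sec:level} exhaust the open unit square, and \eqref{interp} gives part (1).

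In part (2), the range $p_3>1$ was noted in Section~\ref{sec:level}. Let $f=g=\chi_{[0,1]}$ and $x\geq2$. Since $\Omega$ has directions arbitrarily close to the diagonal, some rectangle in $\mathcal R^\Omega$ of area $O(x)$ contains both $[0,1]^2$ and $(x,x)$. Thus $\MO(f,g)(x)\gtrsim1/x$, and \eqref{Lp} fails for $p_3\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:N}]
We prove \eqref{level} with $H=N$ and any $b<1$. This is trivial if $N\varepsilon\geq1$. Otherwise apply Proposition~\ref{local} to each slope separately. The constants are uniform, and the $N$ exceptional sets have total measure $O(N\varepsilon)=O(1)$. Add the $N$ integrals and argue as in the previous proof. The upper bound now follows from \eqref{interp} with $b$ close to $1$. Its sharpness is shown in the next section.
\end{proof}

\section{Examples for sharpness}
\begin{proposition}\label{examples}\leavevmode
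\begin{enumerate}
\item Let $0<\delta<1$. If $\Omega$ contains $N$ directions whose slopes are $\delta$-separated and lie in $[-R,R]$, then
\[\|\MO\|_{L^{p_1}\times L^{p_2}\to L^{p_3}}\gtrsim_R\delta^{1-\frac1{p_1}}N^{\frac1{p_2}}.\]
\item Suppose that $\Omega$ has a subset of upper Minkowski dimension $d$ whose closure avoids the coordinate axes. Then \eqref{Lp} requires
\[\frac1{p_1}+\frac d{p_2}\leq1\qquad\text{and}\qquad\frac d{p_1}+\frac1{p_2}\leq1.\]
\end{enumerate}
\end{proposition}
\begin{proof}
Let $1\leq x\leq2$. The line of slope $\alpha$ through $(x,x)$ meets the vertical axis at height $(1-\alpha)x$. These $N$ heights are $\delta$-separated and lie in $[-2R-2,2R+2]$. Select each interval $[j\delta,(j+1)\delta)$ that meets this range with probability $1/N$, independently. For each $x$, the union $B_0$ of the selected intervals contains one of the heights with probability at least $1-1/e$. Also $\mathbb E|B_0|\lesssim1/N$. So we can fix $B_0$ with $|B_0|\lesssim1/N$ that contains a height for all $x$ in a set of measure $\gtrsim1$.

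Let $A=[-\delta,\delta]$ and let $B$ be the $\delta$-neighborhood of $B_0$. For each such $x$ there is a rectangle in $\mathcal R^\Omega$ of area $O(\delta)$ that contains $(x,x)$ and a square of side $\delta$ in $A\times B$. Hence $\|\MO(\chi_A,\chi_B)\|_{p_3}\gtrsim\delta$, and (1) follows.

For (2), take $N=\delta^{-d+o(1)}$ along a sequence $\delta\to0$. This gives the first condition. The second follows by exchanging the two coordinates.
\end{proof}

For $N$ equally spaced slopes in $[-1,-\frac12]$, part (1) gives the lower bound $N^{1/p_3-1}$. This is the sharpness asserted in Theorem~\ref{thm:N}.

\begin{proof}[Proof of Corollary~\ref{cor}]
In (1), the case $d<1$ is covered by Theorem~\ref{thm:porous}. If $d=1$, then Proposition~\ref{examples}(2) forces $p_3\geq1$.

In (2), the porosity constant is invariant under affine maps, so Theorem~\ref{thm:porous} gives uniform bounds when $\Theta$ is porous. If $\Theta$ is not porous, then for every $\delta>0$ one of the sets $\phi(\Theta)\cap[-1,-\frac12]$ is $\delta$-dense in $[-1,-\frac12]$. By Proposition~\ref{examples}(1) the corresponding norm is $\gtrsim\delta^{1-1/p_3}$. This is unbounded when $p_3<1$.
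\end{proof}

\section{Further discussions}
Two questions remain open.

The first is the best value of $\theta$ in Theorem~\ref{thm:porous}. Our proof gives a number close to $1$. For an Ahlfors regular set of dimension $d$, Proposition~\ref{examples} requires only $\theta\geq d$. We do not know whether $\theta=d$ is admissible for the middle-third Cantor set. The related linear problem at a fixed eccentricity is studied by Orponen and Roy \cite{OR}.

The second concerns a single set of directions that has upper Minkowski dimension less than one but is not porous, such as the slopes $-\frac12-\frac1n$, $n\geq2$. By Corollary~\ref{cor}(2), no bound with $p_3<1$ can hold uniformly over its rescalings. We do not know whether \eqref{Lp} holds with some $p_3<1$ for the set itself.

\end{document}
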